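\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\let\p\partial

\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\defn}[1]{\par\vspace{2mm}\noindent{\bf Definition #1.}\ }
\newcommand{\pf}{\par\noindent{\bf Proof.}\ }
\newcommand{\epf}{\ $\rhd$\par\vspace{2mm}}
\newcommand{\gap}{\par\vspace{2mm}}

\begin{document}

\begin{center}
{\LARGE\bf Reduction and conditional symmetry\\[2mm]
of systems of partial differential equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3ex}

\begin{abstract}\noindent
Zhdanov, Tsyfra and Popovych proved that the direct and non-classical
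approaches to reduction of a single partial differential equation are
equivalent. We prove the equivalence for arbitrary systems. The equations
may have different orders, the system may be overdetermined or inconsistent,
and no maximal rank condition is imposed. For analytic systems and for
formally integrable systems we obtain a version of the theorem that does not
depend on how the system is written and includes all Lie reductions. In the
formally integrable, non-characteristic case, reduction is also equivalent
to compatibility of the system with the invariant surface conditions. For
multipliers of unrestricted differential order the equivalence is proved for
analytic systems and disproved for smooth ones. The results are illustrated
by the Navier--Stokes equations.
\end{abstract}

\section{Introduction}

The non-classical method of Bluman \& Cole \cite{BC}, developed by Olver \&
Rosenau \cite{OR} and by Fushchych \& Tsyfra \cite{FT}, looks for vector
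fields whose invariant solutions obey an equation in fewer independent
variables. Such fields are called conditional symmetries (CSs). The direct
method of Clarkson \& Kruskal \cite{CK} starts from the other end, with an
Ansatz for the solution. Zhdanov, Tsyfra \& Popovych \cite{ZTP} made the
word `reduction' precise. They proved that the two methods are equivalent
for one partial differential equation (PDE) with one unknown function,
provided that the equation, restricted to the invariant surface conditions,
has maximal rank or vanishes identically. They left the case of systems open
and named two obstacles: the equations may have different orders, and they
may be incompatible.

The sharpest form of the scalar theorem known to us is due to Boyko,
Kunzinger \& Popovych \cite[Theorem 2]{BKP}. They removed the maximal rank
condition by writing the invariance criterion as membership in an ideal. For
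systems, the direct analogue of the scalar criterion is known to be
sufficient for reduction \cite{FZ,GT}, and Popovych \cite{P} singled out a
special class of systems to which the scalar definition extends. In general
that criterion is not necessary \cite{BKP}. Kunzinger \& Popovych \cite{KP}
showed that its outcome depends on which differential consequences are
included in the system, and that even Lie symmetries can be lost. They
concluded that no satisfactory definition of CSs of systems had been found.

A related line of work treats CSs as compatible differential constraints.
For a single PDE see Pucci \& Saccomandi \cite{PS}, Olver \cite{O94},
Kruglikov \cite{K08} and \cite{BKP}. Seiler \cite{S} brought the formal
theory of PDEs to bear on symmetry reductions. Kruglikov \cite{K11} proved
that a system is compatible with its Lie or higher symmetries under
conditions on the characteristic variety, and reported a similar result of
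Igonin \& Verbovetsky.

In the present paper we settle the problem for systems. We assign a weight
to each equation and allow differential consequences only up to that weight.
With this convention reduction and conditional invariance are equivalent for
every smooth system (Theorem~1). For analytic or formally integrable systems
there is a canonical version, which depends only on the formal solutions and
contains every Lie reduction (Theorem~2). For a formally integrable system
and a non-characteristic Ansatz, reduction is equivalent to the usual
pointwise criterion and to compatibility, with no rank assumption on the
joint system (Theorem~3). We then ask whether the weights can be discarded.
They can for analytic systems, but not for smooth ones (Theorem~4 and the
example after it). Finally, Theorem~5 shows why a definition that is
independent of the form of the system cannot be expected to accept every
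reduction of every form of it.

\section{Ans\"atze and invariant jets}

Let $x=(x_1,\ldots,x_n)$ be the independent and $u=(u^1,\ldots,u^N)$ the
dependent variables. All functions are smooth. In the {\em analytic case}
all functions, germs and operators are real-analytic. Consider the operators
\begin{equation}\label{Q}
Q_a=\sum_{i=1}^n\xi_{ai}(x,u)\frac{\p}{\p x_i}
+\sum_{j=1}^N\eta_a^j(x,u)\frac{\p}{\p u^j},\qquad a=1,\ldots,m,\quad m<n.
\end{equation}

\defn{1} We call (\ref{Q}) an involutive family if
${\rm rank}\,\|\xi_{ai}\|=m$ and each commutator $[Q_a,Q_b]$ is a linear
combination of $Q_1,\ldots,Q_m$ with coefficients depending on $(x,u)$. Two
families are equivalent if they differ by an invertible matrix of functions
of $(x,u)$.
\gap

Let $J^{(k)}$ be the jet space of order $k$, let $D_i$ be the total
derivatives, and put $Q_a[u^j]=\eta^j_a-\sum_i\xi_{ai}u^j_i$. The equations
\begin{equation}\label{M}
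D^\alpha Q_a[u^j]=0,\qquad |\alpha|\le k-1,
\end{equation}
define a manifold $\cM_k\subset J^{(k)}$. An infinite jet
$\theta=(\theta_k)_{k\ge0}$ is {\em invariant} if $\theta_k\in\cM_k$ for all
$k$.

All statements below are local, and we fix an invariant jet $\theta$. Let
$\cA_k$ be the ring of germs of functions on $J^{(k)}$ at $\theta_k$, so that
$\cA_k\subset\cA_{k+1}$. Let $M_k\subset\cA_k$ be the ideal generated by the
left-hand sides of (\ref{M}); in particular $M_0=0$. A point transformation
multiplies both the column of the $D_i$ and the column of the $Q_a[u^j]$ by
invertible matrices over $\cA_1$. Passing to an equivalent family does the
same to the second column. By the Leibniz rule, neither operation changes
$M_k$.

\begin{lem}\label{coord}
Near $\theta_0$ there are coordinates $y=(y_1,\ldots,y_m)$,
$z=(z_1,\ldots,z_{n-m})$, $v=(v^1,\ldots,v^N)$ such that $y(\theta_0)=0$,
the family (\ref{Q}) is equivalent to $\{\p/\p y_a\}$, and $(y,z)$ can serve
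as independent variables near $\theta_1$.
\end{lem}
\pf Renumbering the $x_i$ and passing to an equivalent family, we can assume
that $\xi_{ab}=\delta_{ab}$ for $a,b\le m$. Involutivity then forces the
$Q_a$ to commute. Put $y_a=x_a-x_a(\theta_0)$, and let $z$ and $v$ be the
first integrals that equal $(x_{m+1},\ldots,x_n)$ and $u$ on $y=0$. Then
$Q_a=\p/\p y_a$. Over $y=0$ the matrix of total derivatives of $(y,z)$ with
respect to $x$ is triangular with unit diagonal.\epf

\defn{2} Any coordinates as in Lemma \ref{coord} are called adapted. The
Ansatz corresponding to (\ref{Q}) is $v=\varphi(z)$, where
$\varphi=(\varphi^1,\ldots,\varphi^N)$ is arbitrary.
\gap

Conversely, every such Ansatz comes from the family $\{\p/\p y_a\}$, as in
\cite{ZTP}. In adapted coordinates $M_k$ is generated by those derivatives
of $v$ that involve a differentiation with respect to $y$. Hence
$\cB_k=\cA_k/M_k$ is the ring of germs of functions of $y$, $z$ and the
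$z$-derivatives of $v$ of order at most $k$. We denote restriction to $\cM_k$
by a bar. Restriction is the same as substitution of the Ansatz, with $v$
identified with $\varphi$. Writing $\p_{y_a}=\p/\p y_a$, we have
\begin{equation}\label{bar}
\overline{D_{z_j}f}=D_{z_j}\bar f,\qquad
\overline{D_{y_a}f}=\overline{\p_{y_a}f}=\p_{y_a}\bar f .
\end{equation}

\section{Conditional symmetry of systems of PDEs}

Consider a system
\begin{equation}\label{L}
L^\mu(x,u_{(r_\mu)})=0,\qquad \mu=1,\ldots,l,
\end{equation}
where $u_{(k)}$ stands for the derivatives of order at most $k$, and
$r=\max r_\mu\ge1$. No relation between $l$ and $N$ is assumed. The system
is given on an open set of $J^{(r)}$. Jets of other orders, including
$\theta_k$, are taken from the images or preimages of this set.

Choose integers $s_\mu\ge r_\mu$, called {\em weights}, in the spirit of
Douglis \& Nirenberg \cite{DN}. The two main choices are $s_\mu=r_\mu$ and
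$s_\mu=r$. Let $I_k\subset\cA_k$ be the ideal generated by the functions
\begin{equation}\label{Ik}
D^\alpha L^\nu,\qquad |\alpha|+s_\nu\le k.
\end{equation}
This is the usual filtration of compatibility theory, see \cite{K08}. Let
$\cL_k\subset J^{(k)}$ be the zero set of (\ref{Ik}), and put
$\cS_k=\cL_k\cap\cM_k$ and $I_{-1}=0$. By the Leibniz rule,
\begin{equation}\label{rec}
I_k \mbox{ is generated by } I_{k-1},\ \ D_iI_{k-1}
\mbox{ and the } L^\nu \mbox{ with } s_\nu=k.
\end{equation}
Consequently, like $M_k$, the ideals $I_k$ are unchanged by point
transformations. We write $Q_a^{(k)}$ for the $k$th prolongation of $Q_a$.

\defn{3} System (\ref{L}) with weights $s_\mu$ is conditionally invariant at
$\theta$ with respect to the family (\ref{Q}) if
\begin{equation}\label{CI}
Q_a^{(s_\mu)}L^\mu\in I_{s_\mu}+M_{s_\mu}\qquad\mbox{for all } a,\mu .
\end{equation}

For one equation this is the criterion of \cite{BKP}. The corresponding
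{\em pointwise criterion}, which for one equation is that of \cite{ZTP},
reads
\begin{equation}\label{PW}
Q_a^{(s_\mu)}L^\mu=0\quad\mbox{on }\cS_{s_\mu}\mbox{ near }\theta_{s_\mu},
\qquad\mbox{for all } a,\mu .
\end{equation}
Clearly (\ref{CI}) implies (\ref{PW}).

\begin{lem}\label{cov}
Let $f\in\cA_k$ and let $I$ be an ideal of $\cA_k$. Then
$Q_a^{(k)}f\in I+M_k$ for all $a$ if and only if, in adapted coordinates,
$\p_{y_a}\bar f\in\bar I$ for all $a$.
\end{lem}
\pf The coefficient of $\p/\p u^j_\alpha$ in $Q_a^{(k)}$ is
$D^\alpha Q_a[u^j]+\sum_i\xi_{ai}D_iu^j_\alpha$, see \cite{O}. For
$\lambda=\lambda(x,u)$ the Leibniz rule therefore shows that the
coefficients of $(\lambda Q_a)^{(k)}-\lambda Q_a^{(k)}$ lie in $M_k$. So the
first condition is the same for equivalent families. Prolongation commutes
with point transformations, and $\p_{y_a}$ is its own prolongation. It
remains to apply (\ref{bar}).\epf

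Put $\Lambda^\mu=\overline{L^\mu}$. Let $K_k\subset\cB_k$ be the ideal
generated by the functions
\begin{equation}\label{Kk}
D_z^\gamma\Lambda^\nu,\qquad |\gamma|+s_\nu\le k,
\end{equation}
so that $K_k\subset\bar I_k$. The ideal $\bar I_k$ also contains
$y$-derivatives of the equations of lower weight. The next lemma shows that
they are redundant for a conditionally invariant system.

\begin{lem}\label{prop}
Suppose that (\ref{CI}) holds for all equations of weight at most $k$. Then
$\bar I_k=K_k$ and $\p_{y_a}K_k\subset K_k$ for all $a$.
\end{lem}
\pf We use induction on $k$, starting from $\bar I_{-1}=K_{-1}=0$. By
(\ref{bar}), (\ref{rec}) and the induction hypothesis, $\bar I_k$ is
generated by $K_{k-1}$, $D_{z_j}K_{k-1}$, $\p_{y_a}K_{k-1}$ and the
$\Lambda^\nu$ with $s_\nu=k$. As $\p_{y_a}K_{k-1}\subset K_{k-1}$, we get
$\bar I_k=K_k$.

It suffices to check the inclusion on generators. If $s_\nu=k$, then
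$\p_{y_a}\Lambda^\nu\in\bar I_k=K_k$ by Lemma \ref{cov}. If $g\in K_{k-1}$,
then $\p_{y_a}g\in K_{k-1}$ and
$\p_{y_a}D_{z_j}g=D_{z_j}\p_{y_a}g\in K_k$.\epf

\section{Reduction of systems of PDEs}

For one equation, reduction means that $\Lambda=H\widetilde L$, where
$\widetilde L$ does not depend on $y$ and the function $H$ does not vanish
\cite{ZTP}. For a system, the multiplier must be allowed to differentiate
the equations of lower weight. We call an $l\times l$ matrix operator $H$
{\em admissible} if
\[
H^\mu_\nu=\sum_{|\gamma|\le s_\mu-s_\nu}h^\mu_{\nu\gamma}D_z^\gamma,
\qquad h^\mu_{\nu\gamma}\in\cB_{s_\mu}.
\]
In particular $H^\mu_\nu=0$ for $s_\nu>s_\mu$. When the equations are grouped
by weight, $H$ is block triangular and its diagonal blocks are matrices of
functions. We call $H$ {\em nondegenerate} if these blocks are invertible at
$\theta$.

A product of admissible operators is admissible, because $D_z^\gamma$ with
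$|\gamma|\le s_\mu-s_\nu$ maps $\cB_{s_\nu}$ into $\cB_{s_\mu}$. A
nondegenerate $H$ is the product of its block diagonal part and an operator
$1+H'$ with $H'$ admissible and nilpotent. Hence it has an admissible
inverse.

\defn{4} The Ansatz $v=\varphi(z)$ reduces system (\ref{L}) with weights
$s_\mu$ at $\theta$ if
\begin{equation}\label{RED}
\Lambda=H\widetilde L ,
\end{equation}
where $H$ is admissible and nondegenerate, and the functions
$\widetilde L^\mu\in\cB_{s_\mu}$ do not depend on $y$. The system
$\widetilde L=0$ is called the reduced system.
\gap

Thus the reduced system consists of $l$ equations, and near $\theta$ its
solutions correspond exactly to the invariant solutions of (\ref{L}). If all
weights are equal, $H$ is an invertible matrix of functions.

The following fact is classical. Its scalar form is the lemma on which the
criterion of \cite{BKP} rests.

\begin{lem}\label{ode}
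Let a finite column $G$ of elements of $\cB_k$ satisfy $\p_{y_a}G=F_aG$,
$a=1,\ldots,m$, with matrices $F_a$ over $\cB_k$. Then $G=T\cdot G|_{y=0}$
for a matrix $T$ over $\cB_k$ with $T|_{y=0}=1$. In particular, a finitely
generated ideal of $\cB_k$ that is stable under all $\p_{y_a}$ is generated
by functions independent of $y$.
\end{lem}
\pf Denote by $\omega$ the variables other than $y$. The function
$t\mapsto G(ty,\omega)$ solves the linear system of ordinary differential
equations with matrix $\sum_ay_aF_a(ty,\omega)$. Let $T(y,\omega)$ be the
value at $t=1$ of the fundamental matrix normalized at $t=0$. It depends
smoothly (analytically) on the parameters and equals $1$ for $y=0$. For the
last assertion, let $G$ be a column of generators and use the invertibility
of $T$.\epf

\begin{theo}\label{main}
Let (\ref{L}) be any system, with any weights, and let (\ref{Q}) be an
involutive family. The corresponding Ansatz reduces the system at $\theta$
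if and only if the system is conditionally invariant at $\theta$ with
respect to (\ref{Q}). In this case $\Lambda|_{y=0}=0$ is a reduced system,
and every reduced system differs from it by a nondegenerate admissible
operator independent of $y$.
\end{theo}
\pf {\em Conditional symmetry $\Rightarrow$ reduction.}\ Put
$\widetilde L=\Lambda|_{y=0}$. Fix $\mu$, let $k=s_\mu$, and let $G$ be the
column of the functions (\ref{Kk}). By Lemma \ref{prop} it satisfies the
hypothesis of Lemma \ref{ode}. Since $D_z$ commutes with setting $y=0$, the
entries of $G|_{y=0}$ are the functions $D_z^\gamma\widetilde L^\nu$. The
row of the identity $G=T\cdot G|_{y=0}$ that corresponds to $\Lambda^\mu$ is
therefore
\[
\Lambda^\mu=\sum_{|\gamma|+s_\nu\le s_\mu}
h^\mu_{\nu\gamma}D_z^\gamma\widetilde L^\nu,\qquad
h^\mu_{\nu\gamma}\in\cB_{s_\mu}.
\]
These rows, for $\mu=1,\ldots,l$, form an admissible operator $H$. As
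$T|_{y=0}=1$, we have $H|_{y=0}=1$, and so $H$ is nondegenerate.

\gap\noindent{\em Reduction $\Rightarrow$ conditional symmetry.}\ Let $H_a$
be obtained by applying $\p_{y_a}$ to the coefficients of $H$. Then
(\ref{RED}) gives
\[
\p_{y_a}\Lambda=H_a\widetilde L=H_aH^{-1}\Lambda .
\]
The operator $H_aH^{-1}$ is admissible. Hence
$\p_{y_a}\Lambda^\mu\in K_{s_\mu}\subset\bar I_{s_\mu}$, and (\ref{CI})
follows from Lemma \ref{cov}. Setting $y=0$ in (\ref{RED}) proves the last
assertion.\epf

In particular, reducibility does not depend on the choice of adapted
coordinates, although the operators $D_{z_j}$ do.

We call a finite set of functions {\em regular} if their zero set is a
submanifold whose codimension equals, at each of its points, the rank of
their Jacobi matrix. The functions need not be independent. By the Hadamard
lemma, a regular set locally generates the ideal of all functions vanishing
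on its zero set.

\begin{cor}\label{pw}
Suppose that, for $k=s_1,\ldots,s_l$, every germ in $\cA_k$ vanishing on
$\cS_k$ belongs to $I_k+M_k$. This holds, for instance, if the functions in
(\ref{M}) and (\ref{Ik}) together form a regular set near $\theta_k$. Then
the Ansatz reduces the system at $\theta$ if and only if (\ref{PW}) holds.
\end{cor}
\pf Under this hypothesis (\ref{PW}) and (\ref{CI}) coincide.\epf

\noindent{\bf Note.}\ For $l=N=1$, Theorem \ref{main} and Corollary \ref{pw}
give the theorems of \cite{ZTP,BKP}. The hypothesis of the corollary cannot
simply be omitted. The equation $u_y+(u_z-y)^2=0$ satisfies (\ref{PW}) for
$Q=\p_y$, but $\Lambda=(\varphi_z-y)^2$ is not of the form (\ref{RED}) near
its zeros.

\section{Intrinsic reduction}

Definitions 3 and 4 refer to a particular list of equations. We now remove
this dependence. A {\em formal solution} is an infinite jet at which all
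$D^\alpha L^\mu$ vanish. Let $\cE_k\subset J^{(k)}$ be the set of $k$-jets
of formal solutions. Let $\widehat I_k\subset\cA_k$ be the ideal of germs
vanishing on $\cE_k$, and let $\widehat K_k\subset\cB_k$ be its restriction
to $\cM_k$.

\defn{5} The family (\ref{Q}) is an intrinsic CS at $\theta$ if
$Q_a^{(k)}\widehat I_k\subset\widehat I_k+M_k$ for all $a$ and $k$. The
Ansatz reduces the system intrinsically at $\theta$ if, for every $k$, the
ideal $\widehat K_k$ is generated by functions independent of $y$.
\gap

In words, the consequences of the system are required to reduce order by
order. Both properties depend only on the set of formal solutions. By a Lie
symmetry we mean a vector field in the space of $(x,u)$ whose prolonged
local flow preserves this set.

\defn{6} System (\ref{L}) is formally integrable if, for the weights
$s_\mu=r_\mu$ and every $k\ge0$, the functions (\ref{Ik}) form a regular set
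and the projection $\cL_{k+1}\to\cL_k$ is a surjective submersion.

\begin{theo}\label{intr}
Let system (\ref{L}) be analytic or formally integrable.
\begin{enumerate}
\item[\rm(i)] The Ansatz reduces the system intrinsically at $\theta$ if and
only if (\ref{Q}) is an intrinsic CS at $\theta$.
\item[\rm(ii)] Every involutive family of Lie symmetries is an intrinsic CS.
\item[\rm(iii)] If the system is formally integrable, the properties in
{\rm(i)} are equivalent to the finitely many conditions (\ref{CI}) with
$s_\mu=r_\mu$, and hence to reduction in the sense of Definition 4.
\end{enumerate}
\end{theo}
\pf For a formally integrable system $\cE_k=\cL_k$ by surjectivity, and
$\widehat I_k=I_k$ by regularity. In the analytic case $\cB_k$ is
Noetherian. So in both cases $\widehat K_k$ is finitely generated.

By Lemma \ref{cov}, the family is an intrinsic CS if and only if each
$\widehat K_k$ is stable under all $\p_{y_a}$. An ideal generated by
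functions independent of $y$ is stable, and the converse is
Lemma \ref{ode}. This proves (i).

The prolonged flow of a Lie symmetry $Q_a$ preserves $\cE_k$. Thus, if $f$
vanishes on $\cE_k$ near $\theta_k$, so does $Q_a^{(k)}f$. This proves (ii).

In (iii), an intrinsic CS satisfies (\ref{CI}) because
$L^\mu\in I_{r_\mu}=\widehat I_{r_\mu}$. Conversely, (\ref{CI}) and
Lemma \ref{prop} show that every $\widehat K_k=\bar I_k$ is stable.\epf

This gives the following rule for computing CSs of a system. Complete the
system to a formally integrable one, and test each equation modulo the
consequences whose order does not exceed {\em its own}. The outcome is the
same for all completions, and no Lie symmetry is lost. A single equation
solved for a highest derivative is formally integrable, so for it one
recovers the notion of \cite{ZTP}.

For instance, the usual criterion rejects $\p_y$ for the equation
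\begin{equation}\label{KPex}
u_y+u_{zz}+yu_z=0,
\end{equation}
but accepts it once the first prolongation is adjoined
\cite[Example 1]{KP}. Definition 5 rejects it for both forms of the
equation.

\section{Reduction and compatibility}

A reduced system may be inconsistent. We now give a condition on the
principal symbol that rules this out and also makes the hypothesis of
Corollary \ref{pw} unnecessary. In this section the system is formally
integrable, $s_\mu=r_\mu$, and the coordinates are adapted. Freezing the
principal part at a point $\vartheta\in\cS_r$ gives the constant coefficient
operator
\[
(\ell\sigma)^\mu=\sum_{j=1}^N\sum_{|\alpha|=r_\mu}
\frac{\p L^\mu}{\p v^j_\alpha}(\vartheta)\,\p^\alpha\sigma^j,
\qquad \mu=1,\ldots,l,
\]
which acts on $N$-tuples $\sigma$ of polynomials in $(y,z)$.

\defn{7} The Ansatz is non-characteristic at $\vartheta$ if every system
$\ell\sigma=h(z)$ that has a polynomial solution also has one independent
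of~$y$.
\gap

This holds, in particular, if the symbol matrix of $\ell$ has rank $l$ at
some covector with zero $y$-components. Indeed, Cramer's rule then reduces
the claim to the surjectivity of a nonzero scalar constant coefficient
operator on polynomials in $z$.

For the analytic case we use the following theorem of Goldschmidt
\cite[Theorem 9.1]{G}. Let an analytic submanifold of $J^{(r)}$ be fibred
over the space of independent variables. Suppose that each of its
prolongations projects onto the preceding one, and that the prolonged
symbols have constant dimension. Then each of its points is the $r$-jet of
an analytic solution.

\begin{theo}\label{comp}
Let system (\ref{L}) be formally integrable, let $\theta_r\in\cS_r$, and let
the Ansatz be non-characteristic at all points of $\cS_r$ near $\theta_r$.
Then the following are equivalent:
\begin{enumerate}
\item[\rm(a)] the Ansatz reduces the system at $\theta$;
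\item[\rm(b)] the pointwise criterion (\ref{PW}) holds;
\item[\rm(c)] for each $k\le r$, every point of $\cS_k$ near $\theta_k$ is
the $k$-jet of an invariant formal solution.
\end{enumerate}
In the analytic case `formal' can be replaced by `analytic' in {\rm(c)}.
\end{theo}
\pf Theorem \ref{main} gives (a) $\Rightarrow$ (b). At an invariant formal
solution $\p_{y_a}L^\mu=D_{y_a}L^\mu=0$, which gives (c) $\Rightarrow$ (b).
To derive (a) and (c) from (b), we use a part of the Spencer
$\delta$-complex taken in the directions $y$ only.

Let $\cP_k$ be the space of $N$-tuples of homogeneous polynomials of degree
$k$ in $(y,z)$. Identify $\sigma\in\cP_k$ with the tangent vector
$\sum_j\sum_{|\alpha|=k}(\p^\alpha\sigma^j)\,\p/\p v^j_\alpha$ of $J^{(k)}$.
The space $g_k=\cP_k\cap\ker\ell$ involves only the equations with
$r_\mu\le k$, so it is defined at every point of $\cL_k$. It consists of the
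vectors in $\cP_k$ that annihilate the functions (\ref{Ik}). For $k\ge1$ it
is thus the tangent space to the fibre of $\cL_k\to\cL_{k-1}$. Put
\[
\delta\sigma=(\p_{y_1}\sigma,\ldots,\p_{y_m}\sigma),\qquad
Z_k=\{w\in g_k^{\,m}:\ \p_{y_a}w_b=\p_{y_b}w_a \mbox{ for all } a,b\}.
\]
We need two observations.

\gap\noindent(A)\ {\em At a non-characteristic point $\delta g_{k+1}=Z_k$.}\
The inclusion $\delta g_{k+1}\subset Z_k$ is clear. Given $w\in Z_k$, the
Poincar\'e lemma yields $\sigma\in\cP_{k+1}$ with $\delta\sigma=w$. Since
$\p_{y_a}\ell\sigma=\ell w_a=0$, Definition 7 gives a polynomial $\tau(z)$
with $\ell\tau=\ell\sigma$. By homogeneity we can take $\tau\in\cP_{k+1}$.
Then $\sigma-\tau\in g_{k+1}$ and $\delta(\sigma-\tau)=w$.

\gap
For $\vartheta\in J^{(k+1)}$ lying over $\vartheta_k\in\cM_k$, let
$w(\vartheta)$ be $\delta$ applied to the part of degree $k+1$ of the Taylor
polynomial $\vartheta$. Then $\vartheta\in\cM_{k+1}$ if and only if
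$w(\vartheta)=0$.

\gap\noindent(B)\ {\em If $\vartheta\in\cL_{k+1}$ lies over
$\vartheta_k\in\cS_k$, and the $\p_{y_a}$ annihilate the functions
(\ref{Ik}) at $\vartheta_k$, then $w(\vartheta)\in Z_k$.}\ Indeed, since
$\vartheta_k\in\cM_k$, the operator $D_{y_a}$ evaluated at $\vartheta$ is
the tangent vector $\p_{y_a}+w_a(\vartheta)$ at $\vartheta_k$. It
annihilates (\ref{Ik}) because $\vartheta\in\cL_{k+1}$. Hence
$w_a(\vartheta)\in g_k$. The symmetry conditions hold because $w(\vartheta)$
is in the image of $\delta$.

\gap\noindent{\em Orders $k\le r$.}\ Assume (b). We prove by induction on
$k\le r$ that, near $\theta_k$, the set $\cS_k$ is a submanifold with
vanishing ideal $I_k+M_k$. For $k=0$ this is the regularity of $\cL_0$.

Suppose that it is true for all orders up to $k<r$. Then (b) gives
(\ref{CI}) for the equations of weight at most $k$. By Lemma \ref{prop},
observation (B) applies at all points of $\cS_k$ near $\theta_k$. Let $W$ be
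the preimage of $\cS_k$ under the submersion $\cL_{k+1}\to\cL_k$. Near
$\theta_{k+1}$ it is a submanifold, and its ideal is generated by $I_{k+1}$
and $M_k$.

Let $\Pi$ be a linear projection of $\cP_k^{\,m}$ onto $Z_k(\theta_k)$. The
space $Z_k(\vartheta_k)$ is the kernel of a linear map depending
continuously on $\vartheta_k$. Therefore $\Pi$ is injective on it for
$\vartheta_k$ near $\theta_k$. By (B), the equations $w=0$ and $\Pi w=0$ are
then equivalent on $W$ near $\theta_{k+1}$. The differential of $\Pi w$
along the fibre through $\theta_{k+1}$ is $\delta:g_{k+1}\to Z_k$, which is
onto by (A).

By the implicit function theorem, $\cS_{k+1}$ is a submanifold near
$\theta_{k+1}$ and $\cS_{k+1}\to\cS_k$ is a submersion. The ideal of
$\cS_{k+1}$ is generated by $I_{k+1}$, $M_k$ and the components of $\Pi w$.
These components lie in $M_{k+1}$, so the ideal is $I_{k+1}+M_{k+1}$. This
completes the induction, and Corollary \ref{pw} gives (a).

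\gap\noindent{\em Orders $k\ge r$.}\ Choose a neighborhood $U$ of $\theta_r$
on which the identities expressing (\ref{CI}) hold and the Ansatz is
non-characteristic. Lemma \ref{prop} applies at every invariant jet over
$U$, so (B) applies at every point $\vartheta_k\in\cS_k$ over $U$. Lift such
a point to $\vartheta\in\cL_{k+1}$. By (A) and (B),
$w(\vartheta)=\delta\sigma$ for some $\sigma\in g_{k+1}$. For $k\ge r$ the
fibre of $\cL_{k+1}$ over $\vartheta_k$ is an affine space modelled on
$g_{k+1}$. Hence $\vartheta-\sigma$ is a lift of $\vartheta_k$ to
$\cS_{k+1}$. So every point of $\cS_r\cap U$ extends to an invariant formal
solution. Since the maps $\cS_r\to\cS_k$, $k<r$, are submersions near
$\theta_r$, we obtain (c).

\gap\noindent{\em The analytic case.}\ The manifold $\cL_0$ is fibred over
the independent variables, since $\theta_1\in\cL_1$ determines an $n$-plane
tangent to it and projecting onto them isomorphically. Hence so is $\cS_r$
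near $\theta_r$. Its prolongations are the $\cS_k$, and the projections
between them have been shown to be onto. The prolonged symbols are the
kernels of $\delta$ on $g_{k+1}$. The dimension of $g_{k+1}$ is locally
constant by formal integrability. The rank of $\delta$ on $g_{k+1}$ is lower
semicontinuous, and by (A) it equals $\dim Z_k$, which is upper
semicontinuous. So the prolonged symbols have constant dimension on a
connected neighborhood of $\theta_r$ in $\cS_r$, and Goldschmidt's theorem
applies.\epf

\noindent{\bf Note.}\ The non-characteristic condition is needed even for
Lie symmetries. For $u_z=u_{yy}$ and $Q=\p_y$, the points of $\cS_1$ with
$u_z\ne0$ are not jets of invariant solutions.

\section{Multipliers of arbitrary order}

The widest natural notion of reduction of a given list of equations puts no
bound on the order of the multiplier. Fix adapted coordinates and put
$\cB=\bigcup_k\cB_k$. Let $K\subset\cB$ be the ideal generated by all the
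functions $D_z^\gamma\Lambda^\mu$.

\begin{theo}\label{free}
Let system (\ref{L}) be analytic or, more generally, let the ideal
$K\cap\cB_r$ of $\cB_r$ be finitely generated. Then the following are
equivalent:
\begin{enumerate}
\item[\rm(a)] $\p_{y_a}\Lambda^\mu\in K$ for all $a,\mu$;
\item[\rm(b)] there are a finite column $\widetilde L$ over $\cB$,
independent of $y$, and matrices $H$, $H'$ of differential operators in
$D_z$ with coefficients in $\cB$ such that $\Lambda=H\widetilde L$ and
$\widetilde L=H'\Lambda$.
\end{enumerate}
In {\rm(b)} one can take $\widetilde L=\Lambda|_{y=0}$.
\end{theo}
\pf If (b) holds, then $\p_{y_a}\Lambda=H_aH'\Lambda$, which is (a).

If (a) holds, then $K$ and $K\cap\cB_r$ are stable under all $\p_{y_a}$. By
Lemma \ref{ode}, $K\cap\cB_r$ is generated by a finite column $G$
independent of $y$. Thus $\Lambda=EG$ for a matrix of functions $E$, and
$G=C\Lambda$ for a matrix $C$ of operators in $D_z$. Denote restriction to
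$y=0$ by the subscript $0$ and put $\widetilde L=\Lambda_0$. Then
$\widetilde L=E_0G$ and $G=C_0\widetilde L$. Hence
$\Lambda=EC_0\widetilde L$ and $\widetilde L=E_0C\Lambda$.\epf

\noindent{\bf Example.}\ Theorems \ref{intr}(i) and \ref{free} are false for
general smooth systems. Let $f$ be smooth, with $f(t)=0$ for $t\le0$ and
$f(t)>0$ for $t>0$. Consider
\[
L^1=u_z=0,\qquad L^2=f(y+z)\,u=0,\qquad Q=\p_y,
\]
and let $\theta$ be the zero jet at the origin. Condition (a) of
Theorem \ref{free} holds, since
$\p_y\Lambda^2=D_z\Lambda^2-f\Lambda^1$. Suppose that (b) holds, and take
small $\varepsilon>0$ and $c\ne0$. The constant $\varphi=c$ solves
$\Lambda=0$ for $y=-\varepsilon$, $|z|<\varepsilon$. It then solves
$\widetilde L=0$ for $|z|<\varepsilon$, and therefore solves $\Lambda=0$ at
$(y,z)=(\varepsilon,0)$. But there $\Lambda^2=f(\varepsilon)c\ne0$.

Next, $\cE_k$ is the union of two sets: the zero jets, and the jets over
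$y+z\le0$ in which all derivatives involving $z$ vanish. If a function
vanishes on this union, so does its $y$-derivative. Hence $\p_y$ is an
intrinsic CS. However, $\widehat K_0$ contains $f(y+z)u\ne0$, while its only
element independent of $y$ is zero.
\gap

One might try to define a form-independent notion more generously, by
accepting an Ansatz whenever it reduces {\em some} equivalent system with
the same number of equations. For $l\ge2$ this degenerates. Let $\cD$ be the
ring of differential operators in $\p_y$ and $D_z$ with coefficients in
$\cB$. The ideal $\sum_\mu\cD\Lambda^\mu$ consists of all the differential
consequences of the system for invariant functions. It is the object used in
the weak symmetry method \cite{OR}, which applies to any family (\ref{Q}).

\begin{theo}\label{nogo}
Let system (\ref{L}) be analytic, with $l\ge2$. Let $R^1,\ldots,R^l\in\cB$
be any functions with $\sum_\mu\cD R^\mu=\sum_\mu\cD\Lambda^\mu$. Then there
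is an invertible $l\times l$ matrix $P$ of total differential operators such
that $\overline{PL}=R$.
\end{theo}
\pf The argument is a variant of the cyclic vector lemma; compare
\cite{Katz,St}. Write $t=y_1$ and $\p=\p_{y_1}$. We claim that for
$f,g\in\cB_k$ there is $q$ such that $h=f+t^qg$ satisfies $f,g\in\cD h$.

Let $X_f$ be the ideal of $\cB_k$ generated by all $\p^jf$, and define $X_g$
and $X_h$ in the same way. Since $\cB_k$ is Noetherian, we can choose $q$ so
that $X_f$ is generated by the $\p^jf$ with $j<q$. Put $X=X_f+X_g$, so that
$X_h\subset X$. Modulo $tX$ we have
\[
\p^jh\equiv\p^jf\quad(j<q),\qquad
\p^{q+j}h\equiv\p^{q+j}f+\frac{(q+j)!}{j!}\,\p^jg\quad(j\ge0).
\]
The first congruence gives $X_f\subset X_h+tX$, and then the second gives
$X_g\subset X_h+tX$. As $t$ vanishes at $\theta$, Nakayama's lemma yields
$X_h=X$. This proves the claim.

Call a transformation of a column elementary if it adds to one entry the
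image of another entry under an operator from $\cD$. It does not change the
$\cD$-module generated by the entries. By the claim, elementary
transformations take $(f,g)$ to $(h,g)$ and then to $(h,0)$. Repeating this,
we take $\Lambda$ to a column $(h,0,\ldots,0)$ and $R$ to a column
$(h',0,\ldots,0)$, where $\cD h=\cD h'$. These columns are joined by the
elementary transformations
\[
(h,0)\to(h,h')\to(0,h')\to(h',h')\to(h',0)
\]
of the first two entries. So $R$ is obtained from $\Lambda$ by elementary
transformations. Replace $\p_y$ by $D_y$ in each of them and let $P$ be
their product. Then $P$ is invertible, and $\overline{PL}=R$ by
(\ref{bar}).\epf

Thus, whenever the conditions on invariant solutions can be written as $l$
equations free of $y$, the Ansatz reduces an equivalent system $PL=0$ of $l$
equations with multiplier $H=1$. For example, join to (\ref{KPex}) the
unrelated equation $u'_y+u'_{zz}=0$ for a second unknown function $u'$, and
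take $R=(u_z,u'_{zz})$. The Ansatz given by $\p_y$ reduces a determined
system equivalent to this decoupled pair, although it does not reduce
(\ref{KPex}). Any form-independent definition that accepted all matrix
reductions of determined systems would have to accept this Ansatz as well.

\section{Application: the Navier--Stokes equations}

We now show that differential consequences matter even for a classical
system in its usual form. Consider steady plane flow with velocity
components $u^1$ along $z$ and $u^2$ along $y$, and pressure $p$:
\begin{align*}
L^1&=u^1u^1_z+u^2u^1_y+p_z-\Delta u^1=0,\\
L^2&=u^1u^2_z+u^2u^2_y+p_y-\Delta u^2=0,\\
L^3&=u^1_z+u^2_y=0.
\end{align*}
We adjoin the pressure equation
\[
L^4=\Delta p+(u^1_z)^2+2u^1_yu^2_z+(u^2_y)^2=0 .
\]
It is a consequence of the others, by the identity
\begin{equation}\label{syz}
D_y^2L^3+D_z(L^1+D_zL^3)=L^4-D_yL^2+(u^1D_z+u^2D_y)L^3 .
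\end{equation}

The completed system is formally integrable. To see this, rank the
derivatives by order, then by $u^1>u^2>p$, and then by $z>y$. The leading
derivatives of $L^3$, $L^1+D_zL^3$, $L^2$, $L^4$ are $u^1_z$, $u^1_{yy}$,
$u^2_{zz}$, $p_{zz}$. Only the first two have a common derivative, and
(\ref{syz}) expresses the resulting condition through prolongations of rank
lower than $u^1_{yyz}$. By Riquier's passivity criterion (see \cite{Ma}),
the functions (\ref{Ik}) define $\cL_k$ regularly as a graph over $y$, $z$
and the parametric derivatives of order at most $k$.

Let us find all intrinsic CSs of the form
\[
Q=\p_y+\eta(y,z,p)\,\p_p .
\]
The weights are $2,2,1,2$. Put $\kappa=\eta_y+\eta\eta_p$. Inside $\cM_2$,
the set $\cS_2$ is defined regularly by
\[
u^1_z=u^1_{zz}=p_z=0,\qquad u^2_{zz}=u^1u^2_z+\eta,\qquad p_{zz}=-\kappa,
\]
and $\cS_1$ is defined in $\cM_1$ by $u^1_z=0$. So Corollary \ref{pw}
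applies. On $\cM_2$ we have
\[
Q^{(2)}L^1=\eta_z+\eta_pp_z,\qquad Q^{(2)}L^2=\kappa,\qquad Q^{(1)}L^3=0 .
\]
The criterion therefore requires
\begin{equation}\label{hopf}
\eta_z=0,\qquad \eta_y+\eta\eta_p=0 .
\end{equation}
Under these conditions $Q^{(2)}L^4=\eta_{pp}p_z^2+\eta_pp_{zz}$ on $\cM_2$,
and this vanishes on $\cS_2$. Thus (\ref{hopf}) is also sufficient, and the
CSs depend on an arbitrary function $A(p)=\eta|_{y=0}$.

The usual criterion, with all weights equal to $2$, omits the consequence
$u^1_{zz}=0$ and leaves $p_z$ free. It gives only the Lie symmetries
$\eta={\rm const}$.

The direct approach confirms the result. The Ansatz corresponding to
(\ref{hopf}) is
\[
u^1=\varphi^1(z),\qquad u^2=\varphi^2(z),\qquad
p=\varphi^3(z)+yA(\varphi^3(z)).
\]
With $\widetilde L=\Lambda|_{y=0}$ we find $\Lambda^2=\widetilde L^2$,
$\Lambda^3=\widetilde L^3=\varphi^1_z$ and
\[
\Lambda^1=(1+yA')\,\widetilde L^1-yA'\,(\varphi^1-D_z)\,\widetilde L^3 ,
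\]
so the multiplier does contain a differentiation. The reduced system is
equivalent to
\[
\varphi^1_z=\varphi^3_z=0,\qquad
\varphi^2_{zz}=\varphi^1\varphi^2_z+A(\varphi^3).
\]
Its solutions are the well-known Couette--Poiseuille flows with uniform
cross-flow. For nonconstant $A$ the pressure gradient is one of the
constants of integration, and the usual criterion does not recognize this
reduction.

\section{Concluding Remarks}

The two obstacles named in \cite{ZTP} have separate remedies. Different
orders are handled by weights, after which the direct and non-classical
approaches are equivalent for every system. Compatibility plays no part in
this equivalence. It enters only when one wants an answer that is
independent of the form of the system, or wants invariant solutions to
exist.

Some questions are not answered here. At singular points of an analytic
system, Theorem \ref{intr}(i) involves the ideals $\widehat I_k$ of all
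orders, and we do not know whether finitely many of them always suffice. We
have also not treated families that violate the rank condition in
Definition~1, or Ans\"atze defined by higher-order constraints.

\end{document}
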